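\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\LAff}{LAff}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\QT}{QT}
\DeclareMathOperator{\rk}{rk}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\sa}{{\mathrm{sa}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{$C^*$-al\-ge\-bra}

\newtheorem{lma}{Lemma}[section]
\numberwithin{equation}{lma}
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmks}[lma]{Remarks}
\newtheorem{qst}[lma]{Question}

\title[All ranks occur under stable rank one]{A short proof that all ranks occur in simple \texorpdfstring{$C^*$-algebras}{C*-algebras} with stable rank one}
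\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L35}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that all ranks occur in a separable, unital, simple, non-elementary \ca{} with stable rank one.
Ranks are taken with respect to all $2$-quasitraces, and they are realized exactly.

Stable rank one enters through a single Schur complement argument, which shows that a generic self-adjoint element has full rank at every quasitrace.
This produces many operators with continuous rank, and every prescribed rank is attained by a direct sum of such operators.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian $n\times n$-matrix can be made invertible by a small Hermitian perturbation, and then the ranks of its positive and negative parts add up to $n$.
For a path of Hermitian matrices this is no longer possible, since an eigenvalue may have to cross zero.
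One can still arrange that the eigenvalues cross one at a time.
The defect is then at most one, which is negligible when $n$ is large.
We show that a \ca{ic} form of this observation determines the possible ranks of operators in simple \ca{s} with stable rank one.

Let $A$ be a unital \ca, and write $\QT_1(A)$ for its compact, convex set of normalized $2$-quasitraces.
The \emph{rank} of $a\in(A\otimes\KK)_+$ is the function
\[
\rk(a)\colon\QT_1(A)\to[0,\infty],\qquad
\tau\mapsto d_\tau(a):=\lim_{k\to\infty}\tau(a^{1/k}).
\]
For simple $A$ and nonzero $a$, it lies in the set $\LAff(\QT_1(A))_{++}$ of lower semicontinuous, affine functions with values in $(0,\infty]$.
N.~Brown asked whether there is any further restriction;
see \cite[Question~1.1]{Thi20}.

\begin{qst}
\label{qst:rank}
Suppose that $A$ is separable, unital, simple, non-elementary and stably finite.
Is every function in $\LAff(\QT_1(A))_{++}$ a rank?
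\end{qst}

The following answers are known:
\begin{enumerate}
\item
All ranks occur if $A$ is $\mathcal{Z}$-stable, by Brown-Perera-Toms \cite{BPT08} and Elliott-Robert-Santiago \cite{ERS11}.
Dadarlat-Toms \cite{DT10} reached the same conclusion from strict comparison and assumptions on the trace simplex.
\item
All ranks occur if $A$ has stable rank one, by Thiel \cite[Theorem~8.11]{Thi20}.
Antoine-Perera-Robert-Thiel \cite[Theorems~7.13, 7.14]{APRT22} extended this to non-simple algebras.
\item
Without any assumption on the stable rank, Thiel \cite[Theorem~2.3]{Thi26} recently gave a very short proof that strictly positive, continuous, affine functions on the \emph{tracial} states are uniform limits of ranks.
\end{enumerate}
The argument for~(3) gives approximation only, and it depends on the additivity of traces.
In view of the counterexample to Kaplansky's quasitrace conjecture announced in \cite{OAI26}, additivity cannot be assumed in Question~\ref{qst:rank}.
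Our purpose is to give a short proof of Thiel's theorem in~(2), in its full generality:

\begin{thm*}[\ref{prp:main}]
If $A$ is a separable, unital, simple, non-elementary \ca{} of stable rank one, then each $f\in\LAff(\QT_1(A))_{++}$ is the rank of a positive element of $A\otimes\KK$.
\end{thm*}

The proof in \cite{Thi20} approximates $f$ by infima of functions that are finite at a single extreme quasitrace.
It uses $AW^*$-completions to verify Edwards' condition, a new axiom (O6+) to realize infima, the order theory of Choquet simplices, and weak cancellation to assemble the approximants into an increasing sequence.
The proof in \cite{APRT22} builds on these techniques and constructs infima in the Cuntz semigroup itself.
We need none of these tools.
Apart from the standard facts recalled in Section~\ref{sec:prelim}, we use functional calculus, elementary convexity, and the theorems of Baire, Dini and Hahn-Banach.

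\subsection*{Methods}
We work with operators whose rank is \emph{continuous}.
Subtracting such a rank from a continuous function leaves a continuous function, which can be approximated in turn.
The approximants can therefore be added up, and they never have to be compared with each other.
There are three steps.

First, we show that a generic self-adjoint $h\in M_n(A)$ satisfies $\rk(h_+)+\rk(h_-)=n$;
see Proposition~\ref{prp:generic}.
Both summands are lower semicontinuous, so both are continuous.
This is the only step that uses stable rank one.
It is modeled on the classical fact that a tridiagonal Hermitian matrix with nonzero subdiagonal entries has simple eigenvalues.

Second, we show that continuous ranks can be halved up to a small error;
see Proposition~\ref{prp:halving}.
Their uniform closure is thus a convex cone.

Third, a separation argument shows that this cone contains all positive, continuous, affine functions, and we realize $f$ by an infinite direct sum;
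see Section~\ref{sec:ranks}.

Operators with nearly continuous rank were studied by Fu-Lin \cite{FL22} under the name of tracial approximate oscillation zero.
They showed that this property, together with strict comparison, implies that all ranks occur.
Fu \cite[Theorem~A]{Fu25} proved that separable, simple \ca{s} of stable rank one have this property, and our first step is a variant of his result.
However, Fu deduces it from the rank theorem of \cite{APRT22}.
The main new point here is a direct proof (Lemmas~\ref{prp:minor} and~\ref{prp:corank}), which lets us argue in the opposite direction.
The second step adapts an idea of Zhang \cite{Zha91}, who used Riesz decomposition to divide projections in simple \ca{s} of real rank zero.
Vaccaro \cite[Section~2]{Vac26} has applied Zhang's idea to tracial ultrapowers of real rank zero.

\section{Preliminaries}
\label{sec:prelim}

In this section, $A$ is a unital \ca.

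\begin{pgr}
\label{pgr:cuntz}
For positive matrices $a$ and $b$ over $A$, the relation $a\precsim b$ means that $a$ is a limit of elements $r^*br$, and $a\sim b$ means that $a\precsim b\precsim a$.
The classes $[a]$ form the positively ordered monoid $W(A)$, in which $[a]+[b]=[a\oplus b]$.
We abbreviate $(a-\delta)_+$ to $a_\delta$.
The following standard facts can be found in \cite[Section~2]{Ror92} and \cite[Section~2]{KR00}.
We use the first two without comment.
\begin{enumerate}
\item
We have $(r^*r)_\delta\sim(rr^*)_\delta$ for $\delta\geq0$.
If $a,b\in M_n(A)_+$ and $a\in\overline{bM_n(A)b}$, for example if $a\leq b$, then $a\precsim b$.
\item
We have $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item
(R{\o}rdam's lemma.)
If $a\precsim b$ and $\delta>0$, then $a_\delta=r^*b_\eta r$ for some $\eta>0$ and some matrix $r$ over $A$.
\end{enumerate}
For self-adjoint $h,k\in M_n(A)$, we have
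\begin{equation}
\label{eq:monotone}
h\leq k\quad\Longrightarrow\quad h_+\precsim k_+,
\end{equation}
because $h_+^3=h_+hh_+\leq h_+k_+h_+$.
\end{pgr}

\begin{pgr}
\label{pgr:qt}
A (bounded) \emph{quasitrace} is a map $\tau\colon A_+\to[0,\infty)$ that is additive on commuting elements and satisfies $\tau(r^*r)=\tau(rr^*)$.
It is a \emph{$2$-quasitrace} if it extends from the upper left corner to a quasitrace on $M_2(A)$.
Let $K=\QT_1(A)$ be the set of $2$-quasitraces with $\tau(1)=1$, with the topology of pointwise convergence.

We recall the following from \cite[Section~II]{BH82} and \cite[Section~4]{ERS11}.
The set $K$ is compact and convex.
It is nonempty if $A$ is stably finite, and metrizable if $A$ is separable.
Each $\tau\in K$ extends uniquely to a quasitrace on $M_n(A)$, and further to a lower semicontinuous, $[0,\infty]$-valued quasitrace on $A\otimes\KK$.
These extensions preserve order.
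For $a\in M_n(A)_+$, the function $\tau\mapsto\tau(a)$ belongs to $\Aff(K)$, the space of continuous, affine functions $K\to\RR$.
The map $d_\tau$ is additive on direct sums, is monotone for $\precsim$, and satisfies $d_\tau(a)=\sup_{\delta>0}d_\tau(a_\delta)$.
For $x=[a]\in W(A)$ we set $\widehat{x}:=\rk(a)$.
Norms of functions on $K$ are supremum norms.

For self-adjoint $h\in M_n(A)$, the restriction of $\tau$ to $C^*(h,1_n)$ is given by a measure $\mu_{\tau,h}$ on $\RR$ of total mass $n$, and $d_\tau(\varphi(h))=\mu_{\tau,h}(\{\varphi>0\})$ for continuous $\varphi\geq0$.
In particular, for $a\in M_n(A)_+$,
\begin{equation}
\label{eq:measure}
d_\tau(a)=\sup_{k\geq1}\tau\big(\min\{ka,1\}\big),\andSep
\tau(a)=\int_0^\infty d_\tau(a_t)\,dt.
\end{equation}
Since $\tau$ preserves order, we have $|\tau(a)-\tau(b)|\leq n\|a-b\|$ on $M_n(A)_+$.
Hence $(a,\tau)\mapsto\tau(a)$ is jointly continuous, and $(a,\tau)\mapsto d_\tau(a)$ is jointly lower semicontinuous on $M_n(A)_+\times K$.
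It follows that if finitely many ranks add up to a finite constant, then each of them is continuous.
\end{pgr}

\begin{pgr}
\label{pgr:sr}
One says that $A$ has \emph{stable rank one} if every element of $A$ is a limit of invertible elements.
This property is inherited by $M_n(A)$, so it implies stable finiteness.
It is also inherited by $\overline{eAe}+\CC1$ for every full $e\in A_+$;
see \cite[Theorems~3.3, 3.6]{Rie83} and \cite{Bro77}.
Here $e$ is \emph{full} if it lies in no proper closed ideal or, equivalently, if $1$ is a finite sum of elements $r^*er$.
\end{pgr}

\begin{pgr}
\label{pgr:small}
If $A$ is simple and non-elementary, then for each $k\geq1$ there is a nonzero, hence full, element $e\in A_+$ with $\rk(e)\leq\tfrac1k$.
Indeed, being infinite-dimensional, $A$ contains pairwise orthogonal, nonzero, positive elements $c_1,\ldots,c_k$.
By simplicity, some product $r=c_1r_1c_2\cdots r_{k-1}c_k$ is nonzero.
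Then $e:=r^*r\precsim c_i$ for all $i$, and so $k[e]\leq[1]$.
\end{pgr}

\section{Operators with continuous rank}
\label{sec:continuous}

In this section, we perturb a self-adjoint element so that its kernel becomes small.
We begin with a statement about matrices.

\begin{lma}
\label{prp:minor}
Let $B$ be a unital \ca{} of stable rank one, and let $n\geq2$.
Then the self-adjoint matrices that become invertible upon deleting the first row and the last column are dense in $M_n(B)_\sa$.
\end{lma}
\begin{proof}
Given $b\in M_n(B)_\sa$ and $1\leq k\leq n-1$, set $b^{(k)}:=(b_{i+1,j})_{i,j=1}^k$.
We make $b^{(1)},\ldots,b^{(n-1)}$ invertible one after the other.
At stage $k$ we change only the entry $b_{k+1,k}$ and its adjoint $b_{k,k+1}$.
The latter lies in column $k+1$, so it does not occur in $b^{(k)}$.

An arbitrarily small change makes $b^{(1)}=b_{2,1}$ invertible.
If $b^{(k-1)}$ is invertible, then
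\[
b^{(k)}=\begin{pmatrix} b^{(k-1)}&\xi\\ \zeta&b_{k+1,k}\end{pmatrix}
\]
is invertible as soon as the Schur complement $b_{k+1,k}-\zeta(b^{(k-1)})^{-1}\xi$ is invertible in~$B$.
This too is achieved by an arbitrarily small change of $b_{k+1,k}$.
\end{proof}

A vector in the kernel of such a matrix is determined by its last coordinate.
We now transfer this property to a corner of $M_n(B)$.

\begin{lma}
\label{prp:corank}
Let $D$ be a unital \ca{} of stable rank one, let $e\in D_+$ be full, and let $h\in D_\sa$.
Then there are elements $h'\in D_\sa$ arbitrarily close to $h$ such that $[1]\leq[(h')^2]+[e]$.
\end{lma}
\begin{proof}
Set $B:=\overline{eDe}+\CC1$, which has stable rank one.
Since $e$ is full, there is a column $v$ with entries $v_1,\ldots,v_n\in\overline{eD}$, where $n\geq2$, such that $v^*v=1$.
The self-adjoint matrix $1_n+v(h-1)v^*$ has entries in $B$.
By Lemma~\ref{prp:minor}, there is $m\in M_n(B)_\sa$, as close to $1_n$ as we wish, such that
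\[
b:=m+v(h-1)v^*
\]
becomes invertible upon deleting the first row and the last column.
For $m$ close to~$1_n$, we may define
\[
u:=(v^*m^{-1}v)^{-1},\quad
h':=h-1+u,\andSep
w:=m^{-1}vu.
\]
Then $h'$ is self-adjoint, and $h'\to h$ as $m\to1_n$.
The column $w$ has entries in $\overline{eD}$, and it satisfies
\[
v^*w=1,\andSep bw=vu+v(h-1)=vh'.
\]
Rows $2,\ldots,n$ of the last equation read
\[
\sum_{j=1}^{n-1}b_{i,j}w_j=v_ih'-b_{i,n}w_n\qquad(i=2,\ldots,n).
\]
The coefficient matrix on the left is invertible.
Hence all of $w_1,\ldots,w_n$ lie in the left ideal $Dh'+Dw_n$, and so does $1=\sum_jv_j^*w_j$.
Thus the column with entries $h'$ and $w_n$ is left invertible, which means that $(h')^2+w_n^*w_n$ is invertible.
Since $w_n^*w_n\sim w_nw_n^*\in\overline{eDe}$, we get $[1]\leq[(h')^2]+[e]$.
\end{proof}

For the rest of the paper, $A$ denotes a unital, simple, non-elementary \ca{} of stable rank one, and $K:=\QT_1(A)$.

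\begin{dfn}
\label{dfn:C}
We say that $h\in M_n(A)_\sa$ has \emph{full rank} if $\rk(h^2)=n$, that is, if $\mu_{\tau,h}(\{0\})=0$ for all $\tau\in K$.
We let $C\subseteq W(A)$ denote the submonoid of those $x$ for which $\widehat{x}$ is continuous.
\end{dfn}

\begin{prp}
\label{prp:generic}
The elements of full rank form a dense $G_\delta$-subset of $M_n(A)_\sa$.
\end{prp}
\begin{proof}
For $\eps>0$, consider
\[
U_\eps:=\big\{h\in M_n(A)_\sa : d_\tau(h^2)>n-\eps\text{ for all }\tau\in K\big\}.
\]
This set is open, because $(h,\tau)\mapsto d_\tau(h^2)$ is lower semicontinuous and $K$ is compact.
It is dense by Lemma~\ref{prp:corank}, applied to $D=M_n(A)$ and a full element $e$ with $\rk(e)<\eps$;
see Paragraph~\ref{pgr:small}.
Now apply Baire's theorem to $\bigcap_kU_{1/k}$.
\end{proof}

\begin{cor}
\label{prp:between}
For $a\in M_n(A)_+$ and $\delta>0$, there is $x\in C$ with $[a_\delta]\leq x\leq[a]$.
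\end{cor}
\begin{proof}
Take $h$ of full rank within distance $\tfrac\delta2$ of $a-\tfrac\delta2$, and set $x:=[h_+]$.
Since $a-\delta\leq h\leq a$, the inequalities follow from \eqref{eq:monotone}.
Since $\rk(h_+)+\rk(h_-)=n$, we have $x\in C$.
\end{proof}

\section{Halving ranks}
\label{sec:halving}

The idea of this section is easiest to see in an algebraically ordered monoid with Riesz decomposition.
Suppose that $x\leq e+ke$.
Decompose $x=s_1+u_1$, where $e=s_1+v_1$ and $u_1\leq ke$.
Then decompose $u_1=s_2+u_2$, where $s_1=s_2+v_2$ and $u_2\leq v_1+(k-1)e$.
This gives
\[
x=2s_2+(u_2+v_2),\andSep u_2+v_2\leq ke.
\]
By induction, $x$ can be halved with a remainder below $e$.
We will carry out this computation in $C$, up to errors of small rank.

\begin{pgr}
\label{pgr:eps}
Given $x,y\in W(A)$, we write $x\leq_\eps y$ if $x\leq y+z$ for some $z\in W(A)$ with $\widehat{z}\leq\eps$.
This implies $\widehat{x}\leq\widehat{y}+\eps$.
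Such relations can be added and concatenated, and the errors add up.

Let $[a]\in C$ and $\eps>0$.
As $\delta$ decreases to $0$, the upper semicontinuous functions $\rk(a)-\rk(a_{2\delta})$ decrease to $0$.
By Dini's theorem, they do so uniformly.
The element $t:=a(2\delta-a)_+$ is orthogonal to $a_{2\delta}$, so $\rk(t)\leq\rk(a)-\rk(a_{2\delta})$.
Moreover, $a\sim a_\delta+t$.
Thus, for all sufficiently small $\delta>0$,
\begin{equation}
\label{eq:dini}
\rk\big(a(2\delta-a)_+\big)\leq\eps,\andSep [a]\leq_\eps[a_\delta].
\end{equation}
\end{pgr}

The first lemma provides complements.
Its proof is the usual construction of an almost complement, due to R{\o}rdam-Winter \cite[Section~7]{RW10}, followed by Corollary~\ref{prp:between}.

\begin{lma}
\label{prp:complement}
Let $s,y\in C$ satisfy $s\leq y$, and let $\eps>0$.
Then there is $v\in C$ with $s+v\leq_\eps y\leq_\eps s+v$.
\end{lma}
\begin{proof}
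Write $s=[a]$ and $y=[b]$ with $a,b\in M_n(A)_+$, and set $H:=\overline{bM_n(A)b}$.
By \eqref{eq:dini}, there is $\delta>0$ with $s\leq_\eps[a_{2\delta}]$ and $y\leq_\eps[b_\delta]$.
R{\o}rdam's lemma gives $r$ such that $a_\delta=r^*r$ and $d:=rr^*\in H$.
Set $q:=(\delta-d)_+$ and $c:=qbq$.

The elements $c$ and $d_\delta\sim a_{2\delta}$ are orthogonal and lie in $H$.
Further, $d+q^2$ is invertible, so $b\precsim b^{1/2}(d+q^2)b^{1/2}\precsim d\oplus c$.
Therefore
\[
[a_{2\delta}]+[c]\leq y\leq s+[c].
\]
By R{\o}rdam's lemma, $[b_\delta]\leq s+[c_\eta]$ for some $\eta>0$.
Corollary~\ref{prp:between} gives $v\in C$ with $[c_\eta]\leq v\leq[c]$.
Then $s+v\leq_\eps[a_{2\delta}]+[c]\leq y\leq_\eps[b_\delta]\leq s+v$.
\end{proof}

The second lemma is a form of Riesz decomposition.
We obtain it by cutting the spectrum of a generic self-adjoint element at two points.

\begin{lma}
\label{prp:riesz}
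Let $x,y\in C$ and $z\in W(A)$ satisfy $x\leq y+z$, and let $\eps>0$.
Then there are $s,u,v\in C$ such that
\[
\|\widehat{x}-\widehat{s}-\widehat{u}\|\leq\eps,\quad
u\leq_\eps z,\andSep
s+v\leq_\eps y\leq_\eps s+v.
\]
\end{lma}
\begin{proof}
By Lemma~\ref{prp:complement}, it is enough to find $s,u\in C$ with $s\leq y$ that satisfy the first two conditions.

Write $x=[a]$ with $a\in M_n(A)_+$, and choose $\delta$ as in \eqref{eq:dini}.
Set $p:=\varphi(a)$, where $\varphi$ is $0$ on $[0,\tfrac\delta2]$, is $1$ on $[\delta,\infty)$, and is linear in between.
Then $\rk(p(1-p))\leq\eps$.
We have $p=\psi(a)a_{\delta/4}\psi(a)$ for a continuous function $\psi\geq0$.
Hence R{\o}rdam's lemma, applied to $x\leq y+z$, yields $p_1,p_2\in M_n(A)_+$ with
\[
p=p_1+p_2,\quad [p_1]\leq y,\andSep [p_2]\leq z.
\]
The element $g:=p+p_1$ satisfies
\[
p\leq g\leq 2p,\quad g-1\leq p_1,\andSep 2-g=p_2+2(1-p).
\]
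By Proposition~\ref{prp:generic} and Baire's theorem, there is $h\in M_n(A)_\sa$ with $\|h-g\|\leq\tfrac14$ such that both $h-\tfrac12$ and $h-\tfrac32$ have full rank.
Set
\[
s:=\big[(h-\tfrac32)_+\big],\andSep
u:=\big[\big(\tfrac14-(h-1)^2\big)_+\big].
\]
These classes correspond to the spectral intervals $(\tfrac32,\infty)$ and $(\tfrac12,\tfrac32)$ of $h$.
No measure $\mu_{\tau,h}$ has an atom at $\tfrac12$ or $\tfrac32$, and so
\[
\widehat{s}+\widehat{u}=\rk\big((h-\tfrac12)_+\big)=n-\rk\big((\tfrac12-h)_+\big).
\]
In particular, $s,u\in C$.
The three required properties now follow from \eqref{eq:monotone}.

First, $p-\tfrac34\leq h-\tfrac12\leq2p$ gives $a_\delta\precsim(p-\tfrac34)_+\precsim(h-\tfrac12)_+\precsim a$.
By \eqref{eq:dini}, we get $\widehat{x}-\eps\leq\widehat{s}+\widehat{u}\leq\widehat{x}$.

Second, $h-\tfrac32\leq g-1\leq p_1$ gives $s\leq y$.

Third, since $\|g-1\|\leq1$, we have $\|(h-1)^2-(g-1)^2\|\leq\tfrac14\cdot\tfrac94<\tfrac34$.
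Hence
\[
\tfrac14-(h-1)^2\leq1-(g-1)^2=g(2-g)=g^{1/2}p_2g^{1/2}+2g^{1/2}(1-p)g^{1/2}.
\]
The last summand is Cuntz equivalent to $(1-p)^{1/2}g(1-p)^{1/2}\leq2p(1-p)$.
Thus $u\leq[p_2]+[p(1-p)]$, and so $u\leq_\eps z$.
\end{proof}

\begin{prp}
\label{prp:halving}
For $x\in C$ and $\gamma>0$, there is $y\in C$ with $\|\widehat{x}-2\widehat{y}\|<\gamma$.
\end{prp}
\begin{proof}
Paragraph~\ref{pgr:small} and Corollary~\ref{prp:between} provide a nonzero $e\in C$ with $\|\widehat{e}\|<\gamma$.
As $A$ is simple, $x\leq ke$ for some $k\geq1$.
It therefore suffices to prove the following statement for every $k\geq1$.

\emph{Claim: If $x,e\in C$, $z\in W(A)$ and $\gamma>0$ satisfy $x\leq ke+z$ and $\|\widehat{e}+\widehat{z}\|<\gamma$, then there is $y\in C$ with $\|\widehat{x}-2\widehat{y}\|<\gamma$.}

For $k=1$, take $y=0$.
Assume the claim for $k$, and let $x\leq e+(ke+z)$ with $\|\widehat{e}+\widehat{z}\|<\gamma$.
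Fix $\eps>0$ such that $\|\widehat{e}+\widehat{z}\|+8\eps<\gamma$.
Lemma~\ref{prp:riesz} gives $s_1,u_1,v_1\in C$ with
\[
\|\widehat{x}-\widehat{s}_1-\widehat{u}_1\|\leq\eps,\quad
u_1\leq_\eps ke+z,\andSep
s_1+v_1\leq_\eps e\leq_\eps s_1+v_1.
\]
Hence $u_1\leq s_1+\big(v_1+(k-1)e+z+z_1\big)$ for some $z_1$ with $\widehat{z}_1\leq2\eps$.
Applied to this inequality, Lemma~\ref{prp:riesz} gives $s_2,u_2,v_2\in C$ with
\begin{gather*}
\|\widehat{u}_1-\widehat{s}_2-\widehat{u}_2\|\leq\eps,\qquad
u_2\leq_{3\eps}v_1+(k-1)e+z,\\
s_2+v_2\leq_\eps s_1\leq_\eps s_2+v_2.
\end{gather*}
In particular, $\|\widehat{s}_1-\widehat{s}_2-\widehat{v}_2\|\leq\eps$.
For $x':=u_2+v_2\in C$, we obtain
\[
\|\widehat{x}-2\widehat{s}_2-\widehat{x'}\|\leq3\eps,\andSep
x'\leq_{4\eps}s_1+v_1+(k-1)e+z\leq_\eps ke+z.
\]
Thus $x'\leq ke+z'$ for some $z'$ with $\|\widehat{e}+\widehat{z'}\|\leq\|\widehat{e}+\widehat{z}\|+5\eps<\gamma-3\eps$.
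By the claim for $k$, there is $y'\in C$ with $\|\widehat{x'}-2\widehat{y'}\|<\gamma-3\eps$.
Then $y:=s_2+y'$ proves the claim for $k+1$.
\end{proof}

\section{Realizing ranks}
\label{sec:ranks}

Once ranks can be halved, their density follows from a standard duality argument;
compare \cite[Section~5]{ERS11}.

\begin{lma}
\label{prp:dense}
Every $g\in\Aff(K)$ with $g\geq0$ is a uniform limit of functions $\widehat{x}$ with $x\in C$.
\end{lma}
\begin{proof}
Let $P$ be the closure of $\{\widehat{x}:x\in C\}$ in $\Aff(K)$.
It is closed under addition and, by Proposition~\ref{prp:halving}, under multiplication by $\tfrac12$.
So $P$ is a closed, convex cone.

Let $a\in M_n(A)_+$ and $\delta>0$.
For $k\geq0$, use Corollary~\ref{prp:between} to choose $x_k\in C$ with $[a_{(k+1)\delta}]\leq x_k\leq[a_{k\delta}]$.
Only finitely many $x_k$ are nonzero.
By \eqref{eq:measure}, both $\tau(a)$ and $\delta\sum_k\widehat{x}_k(\tau)$ lie between
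\[
\delta\sum_{k\geq1}d_\tau(a_{k\delta})\andSep\delta\sum_{k\geq0}d_\tau(a_{k\delta}),
\]
so they differ by at most $\delta d_\tau(a)\leq\delta n$.
Thus the function $\tau\mapsto\tau(a)$ belongs to $P$.

By the Hahn-Banach theorem, it remains to show that $\Phi(g)\geq0$ for every bounded linear functional $\Phi$ on $\Aff(K)$ that is nonnegative on $P$.
Represent $\Phi$ by a signed measure on $K$, and take barycenters of its positive and negative parts.
This gives $\alpha,\beta\geq0$ and $\tau_1,\tau_2\in K$ such that $\Phi(l)=\alpha l(\tau_1)-\beta l(\tau_2)$ for $l\in\Aff(K)$.

By the previous paragraphs, $\sigma:=\alpha\tau_1-\beta\tau_2$ is nonnegative on $M_2(A)_+$.
The other conditions in the definition of a quasitrace are preserved by linear combinations, so $\sigma$ is a $2$-quasitrace with $\sigma(1)=\alpha-\beta\geq0$.
Hence $\sigma=(\alpha-\beta)\tau_3$ for some $\tau_3\in K$.
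(If $\sigma(1)=0$, then $\sigma=0$ and $\tau_3$ is arbitrary.)
Since $\alpha\tau_1=\beta\tau_2+(\alpha-\beta)\tau_3$ and $g$ is affine, we conclude that $\Phi(g)=(\alpha-\beta)g(\tau_3)\geq0$.
\end{proof}

\begin{thm}[{Thiel, \cite[Theorem~8.11]{Thi20}}]
\label{prp:main}
If $A$ is a separable, unital, simple, non-elementary \ca{} of stable rank one, then each $f\in\LAff(\QT_1(A))_{++}$ is the rank of a positive element of $A\otimes\KK$.
\end{thm}
\begin{proof}
Like every lower semicontinuous, affine function on a compact, convex set, $f$ is the pointwise supremum of an increasing net in $\Aff(K)$;
see \cite[Corollary~I.1.4]{Alf71}.
Since $K$ is second countable, the net contains an increasing sequence with the same supremum.
By compactness, we may discard finitely many terms so that all remaining terms are strictly positive.
Multiplying the $j$th term by $\tfrac{j}{j+1}$, we obtain $g_j\in\Aff(K)$ with
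\[
0<g_1<g_2<\cdots\ \text{ pointwise},\andSep\sup_jg_j=f.
\]

We choose $x_1,x_2,\ldots\in C$ such that the sums $f_j:=\widehat{x}_1+\cdots+\widehat{x}_j$ satisfy
\[
g_j<f_j<g_{j+1}.
\]
Start with $f_0:=0$.
Given $f_{j-1}<g_j$, the function $\tfrac12(g_j+g_{j+1})-f_{j-1}$ is positive, affine and continuous.
By Lemma~\ref{prp:dense}, there is $x_j\in C$ such that $\widehat{x}_j$ has distance less than $\tfrac12\min(g_{j+1}-g_j)$ from it.
Then $g_j<f_j<g_{j+1}$.

Represent $x_j$ by a positive matrix $b_j$ of norm at most $\tfrac1j$, and let $a\in(A\otimes\KK)_+$ be the block diagonal operator $\bigoplus_jb_j$.
It dominates every finite partial sum, and each $a_\delta$ with $\delta>0$ is dominated by one of them.
Hence $\rk(a)=\sup_jf_j=f$.
\end{proof}

\begin{rmks}
(1)
Separability was used only to write $f$ as the supremum of a sequence in $\Aff(K)$.
The assumption that $A$ is simple and non-elementary was used only to obtain full elements of arbitrarily small rank.
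For non-simple algebras, the existence of such elements is a separate problem, which is treated in \cite{APRT22} and which we do not address.

(2)
If all $2$-quasitraces on $A$ are traces, then Section~\ref{sec:halving} can be replaced by the argument of \cite[Section~2]{Thi26}.
Given a strictly positive $g\in\Aff(K)$ and $\eps>0$, that argument produces $a\in A_+$ with $\tau(a)=g(\tau)$ and $d_\tau(a)\leq\eps$ for all $\tau\in K$.
The estimate in the proof of Lemma~\ref{prp:dense} with $\delta=1$, which is essentially \cite[Lemma~2.2]{Thi26}, then gives $x\in C$ with $\|g-\widehat{x}\|\leq\eps$.
\end{rmks}

\end{document}
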